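\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[top=1.2in, bottom=1.2in, left=1.4in, right=1.4in]{geometry}
\usepackage[colorlinks]{hyperref}

\title[Linear quotients, sprays and arithmetic purity]
{Linear quotients, sprays and arithmetic purity of strong approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14G12, 11G35, 14M17, 14R20}
\keywords{strong approximation, Brauer--Manin obstruction, arithmetic purity, linear quotient, flexible variety, Gromov ellipticity}

\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]
\newtheorem{ques}[defi]{Question}
\theoremstyle{plain}
\newtheorem{thm}[defi]{Theorem}
\newtheorem{prp}[defi]{Proposition}
\newtheorem{lem}[defi]{Lemma}
\newtheorem{coro}[defi]{Corollary}
\numberwithin{equation}{section}

\newcommand{\A}{\mathbb A}
\newcommand{\PP}{\mathbb P}
\newcommand{\Ad}{\mathbf A}
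\newcommand{\F}{\mathbb F}
\newcommand{\OO}{\mathcal O}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\cX}{\mathcal X}
\newcommand{\olK}{\overline K}
\newcommand{\tX}{\widetilde X}
\newcommand{\nr}{\mathrm{nr}}
\newcommand{\Br}{\operatorname{Br}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Spec}{\operatorname{Spec}}

\begin{document}

\begin{abstract}
Wittenberg asked whether strong approximation survives the removal of a closed subset of codimension at least two. We show that the answer is positive on all sufficiently high smooth projective models of a linear quotient $V/G$, where $G$ is an arbitrary linear algebraic group. This holds with or without the Brauer--Manin obstruction, and no place has to be omitted. Together with a theorem of Demeio, it gives arithmetic purity for these models unconditionally when $G$ is finite solvable. We prove a similar theorem for varieties that are elliptic in the sense of Gromov. For flexible varieties we answer the question positively off any non-empty set of places, with no change of model.
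\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Strong approximation and arithmetic purity}
Throughout, $K$ is a number field and $S$ is a finite, possibly empty, set of places of $K$. We write $\Ad_K$ for the ad\`eles, $\Ad_K^S$ for the ad\`eles outside $S$, and $pr^S$ for the projection. At a finite place $v$, the ring of integers is $\OO_v$ and the residue field is $\F_v$. Varieties are separated and, unless stated otherwise, geometrically integral. An open subset is \textbf{big} if its complement has codimension at least two.

\begin{defi}
A smooth variety $X$ satisfies \textbf{strong approximation} (SA) off $S$ if $X(K)$ is dense in $pr^S(X(\Ad_K))$. It satisfies \textbf{arithmetic purity of strong approximation} (APSA) off $S$ if all its big open subsets satisfy (SA) off $S$.
\end{defi}

\begin{ques}[{\cite[Question 2.11]{Wit18}}]\label{question}
Does (SA) off $S$ imply (APSA) off $S$?
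\end{ques}

Positive answers were obtained for affine space by Cao--Xu \cite{CX18} and Wei \cite{Wei21}. For simply connected semisimple groups, Cao--Liang--Xu \cite{CLX19} treated the quasi-split case and Cao--Huang \cite{CH20} the isotropic case. Zhang \cite{Zha26a} treated complete intersections of large dimension.

\subsection{Arithmetic purity with Brauer--Manin obstruction}
Let $X(\Ad_K)^{\Br}$ be the set of adelic points orthogonal to $\Br(X)$; see \cite[Chapter 13]{CS21}.

\begin{defi}
A smooth variety $X$ satisfies (SABM) off $S$ if $X(K)$ is dense in $pr^S(X(\Ad_K)^{\Br})$. It satisfies (APSABM) off $S$ if all its big open subsets satisfy (SABM) off $S$.
\end{defi}

For projective $X$, (SABM) off $\varnothing$ is weak approximation with Brauer--Manin obstruction. Colliot-Th\'el\`ene conjectured that it holds whenever $X$ is rationally connected. The Brauer--Manin form of Question \ref{question} is \cite[Question 1.2]{CLX19}.

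For toric varieties, (APSABM) was studied by Wei \cite{Wei21}, Chen \cite{Chen24} and Wei--Xu--Zhu \cite{WXZ26}. Wang \cite{Wang26} proved (APSABM) off $\varnothing$ for the free quotient of a big open subset of a representation of $G$. There $G$ is connected or of multiplicative type, and it has a central cocharacter with positive weights. Zhang \cite{Zha26b} deduced (APSABM) from (SABM) for smooth cubic hypersurfaces and for del Pezzo surfaces of degrees $2$, $3$ and $4$.

We consider a birational version of Wang's presentations, with no condition on the group, the weights or the codimension.

\begin{defi}\label{presentation}
A \textbf{birational linear torsor presentation} of a variety $X$ is a datum $(G,V,Y,q,P)$, where
\begin{enumerate}
\item $G$ is a linear algebraic group over $K$ and $V$ is a representation of $G$;
\item $Y\subset V$ is a non-empty $G$-stable open subset;
\item $q:Y\to X$ is a dominant $G$-invariant morphism;
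\item $P$ is a $G$-torsor over a dense open subset $X^\circ\subset X$, with a $G$-equivariant $X$-morphism $P\to Y$.
\end{enumerate}
\end{defi}

Every variety stably birational to $\SL_n/G$ has such a presentation, for any closed subgroup $G\subset\SL_n$. This includes the quotient of any generically free representation of $G$. Our main theorem is the following.

\begin{thm}\label{main}
Let $X$ be a smooth projective variety with a birational linear torsor presentation. There is a birational morphism $\tX\to X$, with $\tX$ smooth and projective, which has the following property. Let $X'$ be any smooth projective variety with a birational morphism to $\tX$, and let $S$ be any finite set of places, possibly empty.
\begin{enumerate}
\item If $X$ satisfies \textup{(SA)} off $S$, then $X'$ satisfies \textup{(APSA)} off $S$.
\item If $X$ satisfies \textup{(SABM)} off $S$, then $X'$ satisfies \textup{(APSABM)} off $S$.
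\end{enumerate}
\end{thm}

We call these $X'$ the \textbf{sufficiently high models} of $X$. For them, arithmetic purity is therefore a consequence of Colliot-Th\'el\`ene's conjecture for $X$. The theorems of Borovoi \cite{Bor96} and Demeio \cite{Dem26} give an unconditional statement.

\begin{coro}\label{solvable}
Let $G\subset\SL_n$ be a finite solvable group scheme over $K$, or a connected group. Let $X$ be a smooth projective variety stably birational to $\SL_n/G$. Then all sufficiently high models of $X$ satisfy \textup{(APSABM)} off $\varnothing$.
\end{coro}

The case $G=1$ of Theorem \ref{main} reduces at once to projective space. In general the rational points of $X$ are spread over infinitely many twists of $Y$, and we have no control over the places where these twists ramify. The main point is that finitely many divisors, independent of the twist and of the place, account for all of this ramification.

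\subsection{Sprays and flexible varieties}
Our second result concerns varieties on which no algebraic group need act.

\begin{defi}\label{spray}
Let $X_0$ be an open subset of a smooth variety $X$. A \textbf{spray} over $X_0$ is a morphism $s:X_0\times\A^m\to X$ such that, for every geometric point $x$ of $X_0$, the map $s_x=s(x,-)$ sends $0$ to $x$ and is smooth at $0$. We call $X$ \textbf{elliptic} over $K$ if it is covered by open subsets over which there are sprays defined over $K$.
\end{defi}

This is the local form of Gromov's notion \cite{Gro89}. Over an algebraically closed field, examples include smooth projective retract rational varieties \cite{Ban24} and smooth cubic hypersurfaces of dimension at least two \cite{KZ}; see also \cite{DKZ26}. A variety that is elliptic over $\olK$ is elliptic over a finite extension of $K$.

\begin{thm}\label{elliptic}
Let $X$ be elliptic over $K$. Assume that $S\neq\varnothing$ or that $X$ is proper. There is a proper birational morphism $\tX\to X$, with $\tX$ smooth, which has the following property. Let $X'\to\tX$ be a proper birational morphism with $X'$ smooth, and let $U\subset X'$ be a big open subset. Then the closure of $U(K)$ in $U(\Ad_K^S)$ is the inverse image of the closure of $X(K)$ in $X(\Ad_K^S)$.

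In particular, assertions \textup{(1)} and \textup{(2)} of Theorem \ref{main} hold for $X$ and $X'$.
\end{thm}

A smooth variety is \textbf{flexible} over $K$ if it has $\mathbb G_a$-actions defined over $K$ whose vector fields span every geometric tangent space. Over $\olK$ this class contains the homogeneous spaces of semisimple groups, the smooth loci of non-degenerate affine toric varieties, and the smooth loci of suspensions $uv=f$ over flexible affine varieties; see \cite{AFKKZ13}. For flexible varieties no change of model is needed.

\begin{thm}\label{flexible}
Let $X$ be flexible over $K$. More generally, let $X$ be a smooth variety covered by open subsets $X_i$ such that each inclusion $X_i\to X$ factors through a smooth morphism $W_i\to X$, with $W_i$ flexible over $K$. Let $S\neq\varnothing$. Then for every big open subset $U\subset X$,
\[
\overline{U(K)}=\overline{X(K)}\cap U(\Ad_K^S),
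\]
where the closures are taken in $U(\Ad_K^S)$ and $X(\Ad_K^S)$ respectively. Hence Question \ref{question} and its Brauer--Manin form have a positive answer for $X$.
\end{thm}

The more general hypothesis holds if each $X_i\times\A^{m_i}$ is flexible for some $m_i$. It also holds if $X$ is projective and a punctured affine cone over $X$ is flexible.

We do not settle Question \ref{question} in general. In particular, we do not prove that one can take $\tX=X$ in Theorems \ref{main} and \ref{elliptic}, even when $X$ is rational. For finite $G$, a model may have no divisor with a given inertia group. Purity for that model then asks for $G$-extensions with restricted ramification, as in the strong Grunwald conjecture of Loughran and Santens \cite[Conjecture 8.6]{LS26}.

\section{Strong approximation along rational maps}

For a variety $U$, we denote by $\cU$ a model over the ring $\OO_T$ of $T$-integers, for a large finite set $T\supset S$ containing the archimedean places. A \textbf{basic open subset} of $U(\Ad_K^S)$ is a product $\prod_{v\notin S}N_v$ of open sets with $N_v=\cU(\OO_v)$ for almost all $v$.

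The first statement is a form of purity for affine and projective space. The argument with lines is well known; compare \cite{CX18,Wei21,Chen24}.

\begin{prp}\label{lines}
Let $\Pi$ be a projective space or, if $S\neq\varnothing$, an affine space. Let $f:\Pi\dashrightarrow U$ be a rational map defined on a big open subset $\Pi_0$. Let $\mathcal N=\prod_{v\notin S}N_v$ be a basic open subset of $U(\Ad_K^S)$, and suppose that $f(\Pi_0(K_v))$ meets $N_v$ for every $v\notin S$. Then the points $y\in\Pi_0(K)$ with $f(y)\in\mathcal N$ are Zariski dense in $\Pi$.
\end{prp}

\begin{proof}
We may assume $\dim\Pi>0$. Let $\Pi_1\subset\Pi_0$ be a dense open subset and choose $y_0\in\Pi_1(K)$. There is a finite set $T\supset S$ such that $f(y_0)\in N_v$ for all $v\notin T$.

The lines through $y_0$ that meet $\Pi\setminus\Pi_0$ lie in a proper closed subset of $\Pi$. By weak approximation, we can choose $y_1\in\Pi_0(K)$ outside this subset, with $y_1\ne y_0$ and $f(y_1)\in N_v$ for $v\in T\setminus S$. The line $\ell$ through $y_0$ and $y_1$ is contained in $\Pi_0$.

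The inverse image of $\mathcal N$ in $\ell(\Ad_K^S)$ is open. It contains the adelic point equal to $y_1$ on $T\setminus S$ and to $y_0$ elsewhere. By weak approximation on $\PP^1$, or strong approximation on $\A^1$, it contains infinitely many points of $\ell(K)$. All but finitely many of them lie in $\Pi_1$.
\end{proof}

A rational map \textbf{contracts} a prime divisor $D$ if it is defined at the generic point of $D$ and sends that point to a point of codimension at least two.

\begin{lem}\label{high}
Let $X$ be a smooth variety. Let $f_j:W_j\dashrightarrow X$ be finitely many dominant rational maps, each defined on a big open subset of a smooth connected $K$-scheme $W_j$ of finite type. There is a projective birational morphism $\tX\to X$, with $\tX$ smooth, such that no induced map $W_j\dashrightarrow\tX$ contracts a divisor.

For any such $\tX$, let $X'\to\tX$ be proper and birational with $X'$ smooth, and let $U\subset X'$ be big. Then each $W_j\dashrightarrow U$ is defined on a big open subset.
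\end{lem}

\begin{proof}
Each $f_j$ is smooth on a dense open subset, and a divisor meeting this subset is not contracted. So only finitely many divisors $D\subset W_j$ are contracted.

For such a $D$, the restriction $\nu_D$ of $\operatorname{ord}_D$ to $K(X)$ is a non-trivial discrete valuation with a centre on $X$. The transcendence degree of $K(D)$ over the residue field of $\nu_D$ is at most $\dim W_j-\dim X$. Hence this residue field has transcendence degree $\dim X-1$ over $K$. By Zariski's lemma \cite[Lemma 2.45]{KM98}, the centre of $\nu_D$ becomes a divisor after finitely many blow-ups. We do this for every $D$ and resolve singularities to obtain $\tX$.

The map $W_j\dashrightarrow\tX$ is defined at all points of codimension one, since $\tX\to X$ is proper. It sends them to points of codimension at most one. The morphism $U\to\tX$ is an isomorphism over a big open subset of $\tX$, and the last assertion follows.
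\end{proof}

\section{Proof of the main theorem}

Fix a presentation $(G,V,Y,q,P)$ of the smooth projective variety $X$. For a cocycle $\xi$ with values in $G(\olK)$, the twist $V^\xi$ is the $K$-form of $V_{\olK}$ given by the Galois action $z\mapsto\xi_\gamma\gamma(z)$. It is a $K$-vector space. The open subset $Y$ and the map $q$ descend to $Y^\xi\subset V^\xi$ and $q^\xi:Y^\xi\to X$. We use the same notation over $K_v$.

\subsection{Reduction to a finite group}
The following reduction is known; see \cite{CGR06}. We include the argument because $G$ may be disconnected.

\begin{lem}\label{finite}
There is a finite $K$-subgroup $F\subset G$ such that $H^1(K,F)\to H^1(K,G)$ is surjective.
\end{lem}

\begin{proof}
Unipotent groups have trivial $H^1$, so we may replace $G$ by a Levi subgroup. Every twist of $G^0$ has a maximal torus defined over $K$. We may therefore replace $G$ by the normalizer of a maximal torus, and assume that $Q=G^0$ is a torus.

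There is a finite $K$-subgroup $F_0\subset G$ with $G=QF_0$ \cite[Theorem 1.1]{Bri15}. Put $Q_0=Q/(Q\cap F_0)$. Let $e$ be a common multiple of the orders of the finite subgroups of $\GL_{\dim Q}(\mathbb Z)$. Then $e$ kills $H^1$ of every $K$-torus of dimension $\dim Q$. Let $A\subset Q$ be the inverse image of $Q_0[e]$. It is a finite normal subgroup of $G$, and we put $F=AF_0$.

Let $\xi$ be a cocycle in $G$. The twist of $G/F_0$ by $\xi$ is a torsor under a twist of $Q_0$. The twist of $G/F$ is its push-out under multiplication by $e$, so it has a $K$-point. This means that the class of $\xi$ comes from $H^1(K,F)$.
\end{proof}

Let $x\in X^\circ(K)$. A point $p\in P_x(\olK)$ defines a cocycle by $\xi_\gamma\gamma(p)=p$, and the image of $p$ in $Y$ is a $K$-point of $Y^\xi$ above $x$. By Lemma \ref{finite}, we can choose $p$ so that $\xi$ takes values in $F$. Thus
\begin{equation}\label{cover}
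X^\circ(K)\subset\bigcup_{\xi\in Z^1(K,F)}q^\xi(Y^\xi(K)).
\end{equation}

\subsection{The model $\tX$}
Let $n$ be the order of $F$. Let $L/K$ be a finite Galois extension which contains $\mu_n$ and over which $F$ is constant. For each of the finitely many homomorphisms $\chi:\mu_n\to F(L)$, choose a basis $e_1^\chi,\dots,e_m^\chi$ of $V_L$ and integers $a_j=a_j(\chi)$ such that
\[
\chi(\zeta)e_j^\chi=\zeta^{-a_j}e_j^\chi,\qquad 0\le a_j<n.
\]
Define a dominant rational map of $K$-schemes
\[
h_\chi:\A^m_L\times_L\A^1_L\dashrightarrow X,\qquad
h_\chi(y,u)=q\Big(\sum_{j=1}^m u^{a_j}y_je_j^\chi\Big).
\]
The divisor $u=0$ induces on $V_L$ the monomial valuation used in the McKay correspondence of Ito and Reid \cite{IR96}. We also extend $q$ to a rational map
\[
h_\infty:\PP(V\oplus K)\dashrightarrow X.
\]
Since $X$ is projective, all these maps are defined on big open subsets. We let $\tX$ be the model given by Lemma \ref{high} for $h_\infty$ and the $h_\chi$.

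Now fix $X'\to\tX$ as in Theorem \ref{main}, a big open subset $U\subset X'$, and a model $\cU$. After shrinking $X^\circ$, we may assume that $U\to X$ is an isomorphism over $X^\circ$. We regard $X^\circ$ as an open subset of both $X$ and $U$, and we replace $Y$ by $q^{-1}(X^\circ)$. This preserves \eqref{cover} and does not change the rational maps above.

\subsection{Integral points on all twists}
In the next proposition, the set $T_0$ does not depend on the cocycle, and the cocycle is allowed to be ramified.

\begin{prp}\label{local}
There is a finite set of places $T_0$ with the following property. For every $v\notin T_0$ and every $\xi\in Z^1(K_v,F)$, there is $z\in Y^\xi(K_v)$ such that $q^\xi(z)\in\cU(\OO_v)$.
\end{prp}

\begin{proof}
By Lemma \ref{high}, the map $h_\chi$ with target $U$ is defined at the generic point of $u=0$. So it is a morphism on $\{g_\chi\neq0\}$ for some polynomial $g_\chi\in\OO_L[y,u]$ with $g_\chi(y,0)\neq0$. Fix an $\OO_K$-lattice $\cV\subset V$. We choose $T_0$ so that:
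\begin{enumerate}
\item[(a)] $T_0$ contains the archimedean places, those dividing $n$, and those ramified in $L$;
\item[(b)] $\cV\otimes\OO_{L,T_0}$ is stable under $F(L)$, and $(e_j^\chi)_j$ is a basis of it for every $\chi$;
\item[(c)] each $h_\chi$ extends to a morphism $\Spec\OO_{L,T_0}[y,u,g_\chi^{-1}]\to\cU$;
\item[(d)] for $v\notin T_0$ and every $\chi$, we have $|\F_v|>\deg g_\chi$, and $g_\chi(y,0)$ is non-zero modulo each prime of $L$ above $v$.
\end{enumerate}

Let $v\notin T_0$ and embed $L$ in $K_v^{\nr}$. Let $\OO^{\nr}$ be the ring of integers of $K_v^{\nr}$. Choose an $n$-th root $\pi$ of a uniformizer of $K_v$, and put
\[
E=K_v^{\nr}(\pi),\qquad R=\OO^{\nr}[\pi],\qquad\Gamma=\Gal(E/K_v).
\]
The inertia subgroup of $\Gamma$ is $\mu_n$, acting by $\pi\mapsto\zeta\pi$.

The inertia group of $K_v$ acts trivially on $F(L)$, so the restriction of $\xi$ to it is a homomorphism. As $v\nmid n$, this homomorphism factors through some $\chi:\mu_n\to F(L)$. Hence $\xi$ is a cocycle of $\Gamma$. By (b), the twisted action of $\Gamma$ preserves $\cV\otimes R$. Consider the invariants
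\[
\Lambda^{\nr}=(\cV\otimes R)^{\mu_n},\qquad
\Lambda=(\cV\otimes R)^{\Gamma}\subset V^\xi(K_v).
\]
The lattice $\Lambda$ is the tuning module of Wood and Yasuda \cite{WY15}.

A vector $\sum z_je_j^\chi$ is invariant under $\mu_n$ if and only if $\zeta(z_j)=\zeta^{a_j}z_j$ for all $\zeta$ and $j$. Since $R=\bigoplus_{a=0}^{n-1}\pi^a\OO^{\nr}$, we get
\[
\Lambda^{\nr}=\Big\{\sum_{j=1}^m\pi^{a_j}y_je_j^\chi\ :\ y\in(\OO^{\nr})^m\Big\}.
\]
Unramified Galois descent gives $\Lambda\otimes_{\OO_v}\OO^{\nr}=\Lambda^{\nr}$. Thus the reductions $\bar y_1,\dots,\bar y_m$ are linear coordinates on $\Lambda\otimes\overline\F_v$.

By (d), $g_\chi(\bar y,0)$ is a non-zero polynomial of degree less than $|\F_v|$ on this space. It therefore does not vanish on all of $\Lambda\otimes\F_v$. So the set of $z=\sum\pi^{a_j}y_je_j^\chi$ in $\Lambda$ with $g_\chi(\bar y,0)\neq0$ is non-empty. This set is open in $V^\xi(K_v)$, so it contains a point $z\in Y^\xi(K_v)$.

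For this point, $g_\chi(y,\pi)$ is a unit of $R$. By (c),
\[
q^\xi(z)=h_\chi(y,\pi)\in\cU(R).
\]
This $R$-point factors through an affine open subset of $\cU$. It is defined over $K_v$, so its coordinates lie in $R\cap K_v=\OO_v$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $(x_v)$ be a point of $U(\Ad_K)$ in case (1), and of $U(\Ad_K)^{\Br}$ in case (2). Let
\[
\mathcal N=\prod_{v\in T\setminus S}N_v\times\prod_{v\notin T}\cU(\OO_v)
\]
be a neighbourhood of $pr^S((x_v))$. We may assume that $T\supset S\cup T_0$ and $T\neq S$. We must find a point of $U(K)$ in $\mathcal N$.

The variety $X$ is unirational, so $\Br(X)$ is finite modulo constant classes. Hence $X(\Ad_K)^{\Br}$ is open in $X(\Ad_K)$, and in case (2) it contains the image of $(x_v)$. Also $X^\circ(K_v)$ is dense in $U(K_v)$. For $v\in T\setminus S$ we can therefore move $x_v$ inside $N_v$, and then shrink $N_v$, so that $x_v\in N_v\subset X^\circ(K_v)$. In case (2) we do this keeping the image of $(x_v)$ in $X(\Ad_K)^{\Br}$.

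The sets $N_v$ for $v\in T\setminus S$ are now open in $X(K_v)$. The hypothesis on $X$ gives $x\in X(K)$ lying in all of them, and then $x\in X^\circ(K)$. By \eqref{cover}, $x=q^\xi(y)$ for some $\xi\in Z^1(K,F)$ and $y\in Y^\xi(K)$. Consider the rational map
\[
f:\PP(V^\xi\oplus K)\dashrightarrow U
\]
extending $q^\xi$. Over $\olK$ it is isomorphic to $h_\infty$, so by Lemma \ref{high} it is defined on a big open subset.

The image of its $K_v$-points meets $N_v$ for $v\in T\setminus S$, because it contains $x$. It meets $\cU(\OO_v)$ for every $v\notin T$ by Proposition \ref{local}. Proposition \ref{lines} now gives a point of $U(K)$ in $\mathcal N$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{solvable}]
First let $G\subset\SL_n$ be any closed subgroup. Since $\GL_n/G\simeq\mathbb G_m\times\SL_n/G$, there are integers $a,b$ such that $X\times\A^a$ and $\GL_n/G\times\A^b$ have a common dense open subset $\Omega$.

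Take $V=\operatorname{Mat}_n\oplus K^b$, with $G$ acting on matrices by $g\cdot M=Mg^{-1}$. Let $Y$ be the inverse image of $\Omega$ in $\GL_n\times\A^b$, and let $q$ be the composite $Y\to\Omega\to X$. Choose $c\in K^a$ such that $X\times\{c\}$ meets $\Omega$, and let $P$ be the restriction of the torsor $Y\to\Omega$ to this intersection. This is a presentation of $X$.

Weak approximation with Brauer--Manin obstruction holds on the smooth projective models of $\SL_n/G$ when $G$ is connected \cite{Bor96}. It also holds when $G$ is a finite solvable group scheme \cite[Corollary 1.3]{Dem26}; the supersolvable case is due to Harpaz and Wittenberg \cite{HW20}. This property is a stable birational invariant of smooth projective rationally connected varieties. So $X$ satisfies (SABM) off $\varnothing$, and Theorem \ref{main} applies.
\end{proof}

\section{Arithmetic purity for elliptic varieties}

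We start from one rational point and correct it at the finitely many places where it is not integral on $U$. This follows the anchoring and escaping method of Zhang \cite{Zha26b}. Here we correct one place at a time, which lets us use a different spray at each step.

\begin{proof}[Proof of Theorem \ref{elliptic}]
Choose finitely many sprays $s_i:X_i\times\A^{m_i}\to X$, with the $X_i$ non-empty and covering $X$. Put $\Pi_i=\A^{m_i}$ if $S\neq\varnothing$, and $\Pi_i=\PP^{m_i}$ if $S=\varnothing$. In the second case $X$ is proper. So in both cases, the rational map $s_i:X_i\times\Pi_i\dashrightarrow X$ is defined on a big open subset, and so is $s_{i,x}:\Pi_i\dashrightarrow X$ for each $x\in X_i(K)$.

Let $\tX$ be any model as in Lemma \ref{high} for the maps $s_i$. Let $U$ be as in the theorem, and write $\rho:U\to X$ for the natural morphism. The maps $X_i\times\Pi_i\dashrightarrow U$ are defined on big open subsets. Hence there is a dense open subset $X^\circ\subset\bigcap_iX_i$ such that:
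\begin{itemize}
\item $\rho$ is an isomorphism over $X^\circ$;
\item for every $x\in X^\circ(K)$ and every $i$, the map $s_{i,x}:\Pi_i\dashrightarrow U$ is defined on a big open subset.
\end{itemize}

By continuity, $\rho$ maps $\overline{U(K)}$ into $\overline{X(K)}$. Conversely, let $(u_v)\in U(\Ad_K^S)$ have image in $\overline{X(K)}$. Let $\mathcal N=\prod_{v\notin S}N_v$ be a basic open neighbourhood of $(u_v)$. We look for a point of $U(K)$ in $\mathcal N$.

\smallskip
\emph{Step 1.} We show that, after shrinking $\mathcal N$, there is a basic open subset $\mathcal M=\prod_{v\notin S}M_v$ of $X(\Ad_K^S)$ containing $\rho(\mathcal N)$ and satisfying the following condition.
\begin{quote}
$(*)$ For every $v\notin S$ and every $x\in M_v$, there are $i$ and $y\in K_v^{m_i}$ with $x\in X_i(K_v)$ and $s_i(x,y)\in N_v\cap X^\circ(K_v)$.
\end{quote}

Choose $T\supset S$ so large that all the data extend over $\OO_T$. We then have a morphism $\cU\to\cX=\bigcup\cX_i$, a common open subscheme $\cX^\circ$, and morphisms $s_i:\cX_i\times\A^{m_i}\to\cX$. We may also assume that $N_v=\cU(\OO_v)$ for $v\notin T$.

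Each $s_{i,x}$ is dominant. So the projection $s_i^{-1}(\cX^\circ)\to\cX_i$ is surjective over $K$, and by Chevalley's theorem it is surjective after enlarging $T$. Over each member of a finite affine cover of $\cX_i$, the complement of $s_i^{-1}(\cX^\circ)$ is cut out by finitely many polynomials in $y$. Let $d$ bound all their degrees, and enlarge $T$ so that $|\F_v|>d$ for $v\notin T$.

For $v\notin T$, put $M_v=\cX(\OO_v)$. A point $x\in M_v$ lies in some $\cX_i(\OO_v)$. One of the polynomials above is non-zero on the fibre over $x\bmod v$, so it does not vanish on all of $\F_v^{m_i}$. This gives $y\in\OO_v^{m_i}$ with $s_i(x,y)\in\cX^\circ(\OO_v)\subset N_v$.

For $v\in T\setminus S$, choose $i$ with $\rho(u_v)\in X_i(K_v)$. The map $(x,y)\mapsto(x,s_i(x,y))$ is smooth at $(\rho(u_v),0)$. So its image on $K_v$-points contains $M_v\times M_v$ for some open neighbourhood $M_v\subset X_i(K_v)$ of $\rho(u_v)$. We shrink $N_v$ so that $\rho(N_v)\subset M_v$. As $N_v$ meets $X^\circ(K_v)$, condition $(*)$ holds at $v$.

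\smallskip
\emph{Step 2.} By hypothesis there is $x_0\in X(K)\cap\mathcal M$, say with $x_0\in X_i(K)$. Apply Proposition \ref{lines} to the dominant map $s_{i,x_0}:\Pi_i\dashrightarrow X$ and to $\mathcal M$, using the parameter $0$ at every place. It shows that $X^\circ(K)\cap\mathcal M$ is non-empty.

For $x\in X^\circ(K)\cap\mathcal M$, the set
\[
B(x)=\{v\notin S\ :\ x\notin N_v\}
\]
is finite. Choose $x$ with $|B(x)|$ minimal, and suppose that there is a place $v\in B(x)$. Let $i$ and $y$ be given by $(*)$. Put
\[
N'_w=\begin{cases}\rho^{-1}(M_w)&\text{if }w\in B(x)\setminus\{v\},\\ N_w&\text{otherwise.}\end{cases}
\]
The map $s_{i,x}:\Pi_i\dashrightarrow U$ is defined on a big open subset, which contains $0$ and $y$. It sends $y$ into $N'_v$, and it sends $0$ into $N'_w$ for all $w\neq v$.

By Proposition \ref{lines}, there is $x'\in X^\circ(K)$ lying in $\prod_{w\notin S}N'_w$. Then $x'\in\mathcal M$ and $B(x')\subset B(x)\setminus\{v\}$, which contradicts minimality. So $B(x)=\varnothing$, that is, $x\in\mathcal N$.

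The last assertion of the theorem follows because $\rho$ maps $U(\Ad_K)$ into $X(\Ad_K)$, and $U(\Ad_K)^{\Br}$ into $X(\Ad_K)^{\Br}$.
\end{proof}

\section{Arithmetic purity for flexible varieties}

It remains to construct sprays that contract no divisor. We do so by repeating a word in the given actions, as in the transversality results of \cite[\S1]{AFKKZ13}.

\begin{lem}\label{word}
Let $W$ be flexible over $K$. There is a spray $\sigma:W\times\A^{2m}\to W$ such that $\sigma_w$ is smooth on a big open subset of $\A^{2m}$, for every geometric point $w$ of $W$.
\end{lem}

\begin{proof}
By quasi-compactness, there are finitely many actions $g_1,\dots,g_m$ whose vector fields span all tangent spaces. For $t\in\A^m$, let $g_t$ be the automorphism $g_1(t_1)\circ\dots\circ g_m(t_m)$. For each $w$, the map $t\mapsto g_tw$ is smooth at $0$. Its non-smooth locus is therefore a proper closed subset $D_w\subset\A^m$.

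Put $\sigma(w,t,t')=g_{t'}g_tw$. This is a spray. If $t\notin D_w$, the derivative of $\sigma_w$ with respect to $t$ is surjective, because $g_{t'}$ is an automorphism. If $t'\notin D_{g_tw}$, the derivative with respect to $t'$ is surjective. So the non-smooth locus of $\sigma_w$ is contained in
\[
\{(t,t')\ :\ t\in D_w,\ t'\in D_{g_tw}\},
\]
and its dimension is at most $2m-2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{flexible}]
We may assume that the cover is finite. Write the inclusion of $X_i$ as $r_i\circ\iota_i$, with $\iota_i:X_i\to W_i$ and with $r_i:W_i\to X$ smooth. Let $\sigma_i$ be the spray on $W_i$ given by Lemma \ref{word}. Then
\[
s_i(x,y)=r_i\big(\sigma_i(\iota_i(x),y)\big)
\]
is a spray over $X_i$. It is smooth on a big open subset of its source, so it contracts no divisor. Since $S\neq\varnothing$, we have $\Pi_i=\A^{2m_i}$ in the proof of Theorem \ref{elliptic}, and we may take $\tX=X$ there. The case $X'=X$ of that theorem gives the result.
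\end{proof}

For example, let $H$ be a $K$-simple, simply connected, $K$-isotropic group. It contains a copy of $\mathbb G_a$. The $H(K)$-conjugates of the Lie algebra of this subgroup span a non-zero ideal defined over $K$, which must be all of $\operatorname{Lie}(H)$. So $H$ and all its homogeneous spaces are flexible over $K$. Theorem \ref{flexible} and the strong approximation theorem of Kneser and Platonov then recover the isotropic case of \cite{CH20}.

\end{document}
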